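\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Diff}{\mathrm{Diff}(S^1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\textsc{A short proof of injectivity\\ for\\ nets of $\rC^*$-algebras over $S^1$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

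\begin{document}
\maketitle

\begin{abstract}
Ruzzi and Vasselli proved that every net of $\rC^*$-algebras over $S^1$ has a faithful
representation. We give a short, self-contained proof: once the net is lifted to the real line,
its fibres can be amalgamated one at a time, from left to right. The same method recovers their
invariant states and covariant representations for amenable subgroups of $\Diff$. It also gives
faithful covariant representations for locally compact subgroups, the M\"obius group among them.
\end{abstract}

\section{Introduction}

In algebraic quantum field theory a physical system is described by a net, which assigns a
$\rC^*$-algebra to each region of spacetime and an embedding to each inclusion of regions. When
the regions form a directed set, all these algebras sit in their inductive limit and can be
represented together on one Hilbert space. The intervals of the circle are not directed. The
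inductive limit can then be replaced by the universal algebra of Fredenhagen (\cite{Fre}), but
this algebra may be zero.

Brunetti and Ruzzi (\cite{BR}) introduced a wider notion of representation, in which each region
has its own Hilbert space and inclusions are implemented by a cocycle of unitaries. Ruzzi and
Vasselli (\cite{RVL}) called a net \emph{injective} when it embeds faithfully in its enveloping
net bundle, and showed that this is equivalent to having a faithful representation in the wider
sense. In \cite[Theorem 3.5]{RV} they proved that every net over $S^1$ is injective. Their proof,
the only one we know of, represents nets over certain finite posets called cylinders, and maps a
sequence of restrictions of the given net into auxiliary nets over cylinders. It then develops
inductive limits of nets over varying posets and shows that these commute with the enveloping net
bundle.

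In the present paper we prove the theorem without these constructions. We lift the net to $\bR$
and use an elementary fact: in a finite family of intervals of the line, the one that starts last
meets all the others inside a single one of them. Hence the fibres can be glued by an induction
whose only step is the amalgamation of two $\rC^*$-algebras over a common subalgebra. The result
for infinitely many intervals follows by taking a quotient of a product, and a direct sum over
lifts brings us back to the circle. The complete argument consists of Lemma \ref{amalg},
\S\ref{line} and \S\ref{descent}. Its operator-algebraic input is the Hahn--Banach extension of
states and the GNS construction. In \S\ref{cov} we derive the covariant statement
\cite[Corollary 3.6]{RV}, and a variant which needs no amenability.

The separate ingredients are known. Amalgamation of $\rC^*$-algebras is due to Blackadar
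(\cite{Bla}), whose idea also underlies the treatment of cylinders in \cite{RV}; the proof we
include is adapted from \cite[Lemma 2.1, Proposition 2.2]{ADEL}. Lifting nets to a cover of $S^1$
is common in conformal field theory, see \cite[\S 3.2]{CKL}. The fact about intervals is an
instance of the running intersection property (\cite{BFMY}), and gluing along such families goes
back to Vorob'ev's work on measures (\cite{Vor}). Our contribution is to combine them into a
direct proof.

\section{Some preliminaries on nets}

We fix the terminology, which is that of \cite{RVL,RV}, and prove the one tool that we need.
Morphisms and representations of $\rC^*$-algebras are unital, and an \emph{embedding} is an
injective morphism.

\subsection{Nets, representations and injectivity}
\label{defs}

A \emph{net of $\rC^*$-algebras} $(\cA,\jmath)_K$ over a poset $K$ consists of nonzero unital
$\rC^*$-algebras $\cA_o$, $o\in K$, and embeddings $\jmath_{ao}:\cA_o\to\cA_a$, $o\leq a$, with
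$\jmath_{ba}\circ\jmath_{ao}=\jmath_{bo}$ for $o\leq a\leq b$. It is a \emph{net bundle} if all the
$\jmath_{ao}$ are isomorphisms. A \emph{morphism} of nets over $K$ is a family of morphisms of the
fibres which commutes with the inclusion maps. A \emph{state} is a family of states $\omega_o$ of
$\cA_o$ with $\omega_a\circ\jmath_{ao}=\omega_o$.

A \emph{representation} $(\pi,U)$ consists of representations $\pi_o$ of $\cA_o$ on nonzero Hilbert
spaces $\cH_o$ and unitaries $U_{ao}:\cH_o\to\cH_a$ such that
\begin{equation}
\label{rep}
\ad U_{ao}\circ\pi_o=\pi_a\circ\jmath_{ao}\ ,\qquad U_{ba}U_{ao}=U_{bo}\ ,\qquad o\leq a\leq b\ .
\end{equation}
It is \emph{faithful} if every $\pi_o$ is.

The \emph{enveloping net bundle} is the net bundle $(\overline\cA,\overline\jmath)_K$, with a
morphism $\epsilon:(\cA,\jmath)_K\to(\overline\cA,\overline\jmath)_K$, through which every morphism
from $(\cA,\jmath)_K$ to a net bundle factors uniquely (\cite[\S 3.4]{RVL}). The net is
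\emph{injective} if every $\epsilon_o$ is an embedding. By (\ref{rep}), a representation is a
morphism into the net bundle $(\cB(\cH_o),\ad U_{ao})$, so $\pi_o$ factors through $\epsilon_o$.
Hence \emph{a net with a faithful representation is injective}.

\subsection{Amalgamation}

\begin{lemma}[Blackadar]
\label{amalg}
Let $\theta_i:\cC\to\cB_i$, $i=0,1$, be embeddings of $\rC^*$-algebras. There are a $\rC^*$-algebra
$\cD$ and embeddings $\psi_i:\cB_i\to\cD$ with $\psi_0\circ\theta_0=\psi_1\circ\theta_1$.
\end{lemma}

\begin{proof}
Regard $\cC$ as a subalgebra of both $\cB_0$ and $\cB_1$. Every representation $\sigma$ of $\cC$ is
a direct summand of the restriction of a faithful representation of $\cB_i$. Indeed, write $\sigma$
as a sum of GNS representations and extend the corresponding states to $\cB_i$. Then take the sum
of the GNS representations of the extensions and of one faithful representation of $\cB_i$.

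Start with the representation $\sigma_0$ of $\cC$ on $\cK_0=\{0\}$. Given $\sigma_n$ on $\cK_n$,
choose a faithful representation $\tau_n$ of $\cB_{n\bmod 2}$ on a space $\cK_n\oplus\cK_{n+1}$
whose restriction to $\cC$ has the form $\sigma_n\oplus\sigma_{n+1}$. Since $\cK_0=\{0\}$, the
faithful representations
\[
\psi_0:=\tau_0\oplus\tau_2\oplus\cdots\ ,\qquad \psi_1:=\tau_1\oplus\tau_3\oplus\cdots
\]
both act on $\cK:=\bigoplus_{n\geq1}\cK_n$, and both restrict to $\bigoplus_{n\geq1}\sigma_n$ on
$\cC$. Take $\cD:=\cB(\cK)$.
\end{proof}

\section{Nets over $S^1$}

Write $S^1=\bR/\bZ$, and let $\cI$ be the set of nonempty open intervals of $S^1$ whose closure is
not all of $S^1$, ordered by inclusion. Throughout this section $(\cA,\jmath)_\cI$ is an arbitrary
net over $\cI$, also called a \emph{net over $S^1$}.

\subsection{Idea and scheme of the proof}

The fibres over $S^1$ need not embed coherently in one algebra, since a chain of intervals can
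close up around the circle. On the line no chain closes up. So we first embed all the fibres of the
lifted net in one algebra, and then return to $S^1$.

Let $p:\bR\to S^1$ be the quotient map and $\cJ$ the poset of nonempty open intervals of $\bR$ of
length less than $1$. Then $p$ maps $\cJ$ onto $\cI$, and we call $I\in\cJ$ a \emph{lift} of
$p(I)$. The lifts of $o\in\cI$ are the connected components of $p^{-1}(o)$, and $p$ maps each of
them homeomorphically onto $o$. Consequently:
\begin{itemize}
\item[(L)] If $o\subseteq a$, then each lift of $o$ lies in exactly one lift of $a$, and each lift
of $a$ contains exactly one lift of $o$.
\end{itemize}
The \emph{lifted net} over $\cJ$ is defined by $\cA_I:=\cA_{p(I)}$ and
$\jmath_{JI}:=\jmath_{p(J)\,p(I)}$ for $I\subseteq J$.

\subsection{The net over the line}
\label{line}

For $J,L\in\cJ$, call two morphisms $\varphi_J:\cA_J\to\cD$ and $\varphi_L:\cA_L\to\cD$
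\emph{compatible} if
\[
\varphi_J\circ\jmath_{JI}=\varphi_L\circ\jmath_{LI}
\qquad\text{for all } I\in\cJ \text{ with } I\subseteq J\cap L\ .
\]
The condition is void if $J\cap L=\emptyset$. Otherwise $J\cap L\in\cJ$, and it suffices to check
it for $I=J\cap L$.

\begin{lemma}
\label{finite}
For each nonempty finite set $F\subset\cJ$ there are a $\rC^*$-algebra $\cD$ and pairwise
compatible embeddings $\varphi_J:\cA_J\to\cD$, $J\in F$.
\end{lemma}

\begin{proof}
We use induction on the size of $F$, the case of one interval being trivial. Choose $J\in F$ with
the largest left endpoint and put $F':=F\setminus\{J\}$. Choose $L\in F'$ with the largest right
endpoint. Then
\begin{equation}
\label{key}
J\cap M\subseteq L\ ,\qquad M\in F'\ ,
\end{equation}
because any $x\in J\cap M$ satisfies $\inf L\leq\inf J<x<\sup M\leq\sup L$.

By induction there are pairwise compatible embeddings $\varphi_M:\cA_M\to\cD'$, $M\in F'$. Use
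Lemma \ref{amalg} to amalgamate $\cD'$ and $\cA_J$ over $\cA_{J\cap L}$, which embeds in them by
$\varphi_L\circ\jmath_{L,J\cap L}$ and $\jmath_{J,J\cap L}$ respectively. If $J\cap L=\emptyset$,
amalgamate over $\bC$ instead. We obtain an algebra $\cD\supseteq\cD'$ and an embedding
$\varphi_J:\cA_J\to\cD$ compatible with $\varphi_L$. If $M\in F'$ and $I\subseteq J\cap M$, then
$I\subseteq L$ by (\ref{key}), and so
\[
\varphi_J\circ\jmath_{JI}=\varphi_L\circ\jmath_{LI}=\varphi_M\circ\jmath_{MI}\ .
\]
Thus $\varphi_J$ is compatible with every $\varphi_M$.
\end{proof}

\begin{proposition}
\label{all}
There are a $\rC^*$-algebra $\cD$ and embeddings $\varphi_I:\cA_I\to\cD$, $I\in\cJ$, such that
$\varphi_J\circ\jmath_{JI}=\varphi_I$ whenever $I\subseteq J$.
\end{proposition}

\begin{proof}
Direct the nonempty finite sets $F\subset\cJ$ by inclusion. For each $F$ take $\cD_F$ and
$\varphi^F_I$, $I\in F$, from Lemma \ref{finite}, and put $\varphi^F_I:=0$ for $I\notin F$. Let
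$\cD$ be the quotient of the $\rC^*$-algebra $\prod_F\cD_F$ of bounded families by the closed ideal
of families whose norms tend to $0$. Let $\varphi_I(A)$ be the class of $(\varphi^F_I(A))_F$.
For $I\subseteq J$, as soon as $F$ contains $I$ and $J$, the map $\varphi_I^F$ is unital, isometric
and equal to $\varphi^F_J\circ\jmath_{JI}$. Hence $\varphi_I$ is unital, injective and equal to
$\varphi_J\circ\jmath_{JI}$.
\end{proof}

\subsection{Back to the circle, and injectivity}
\label{descent}

\begin{theorem}
\label{main}
Every net of $\rC^*$-algebras over $S^1$ has a faithful representation, and is therefore injective.
\end{theorem}

\begin{proof}
Take $\cD$ and $\varphi_I$ from Proposition \ref{all}, and represent $\cD$ faithfully on a Hilbert
space $\cK$. For $o\in\cI$ set
\[
\cH_o:=\bigoplus_{I\text{ lift of }o}\cK\ ,\qquad
\pi_o:=\bigoplus_{I\text{ lift of }o}\varphi_I\ .
\]
Each $\pi_o$ is faithful. For $o\subseteq a$, let $U_{ao}$ map the summand indexed by $I$
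identically onto the summand indexed by the lift $J$ of $a$ containing $I$. By (L), $U_{ao}$ is
unitary and $U_{ba}U_{ao}=U_{bo}$ for $o\subseteq a\subseteq b$. On the summand $J$, the
representation $\ad U_{ao}\circ\pi_o$ is $\varphi_I$ and the representation $\pi_a\circ\jmath_{ao}$
is $\varphi_J\circ\jmath_{JI}$. These are equal, so (\ref{rep}) holds. Injectivity follows as noted
in \S\ref{defs}.
\end{proof}

\subsection{Covariant nets}
\label{cov}

Let $G$ be a subgroup of $\Diff$, with the relative topology. The net is \emph{$G$-covariant} if it
carries isomorphisms $\alpha^g_o:\cA_o\to\cA_{go}$ such that
\[
\alpha^h_{go}\circ\alpha^g_o=\alpha^{hg}_o\ ,\qquad
\alpha^g_a\circ\jmath_{ao}=\jmath_{ga,go}\circ\alpha^g_o\ ,
\]
and if the following continuity condition holds. Whenever $g_\lambda\to e$ and $o\in\cI$, there is
$a\supseteq o$ in $\cI$ such that $g_\lambda o\subseteq a$ eventually and
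\begin{equation}
\label{cont}
\|\jmath_{a,g_\lambda o}\circ\alpha^{g_\lambda}_o(A)-\jmath_{ao}(A)\|\to0\ ,\qquad A\in\cA_o\ .
\end{equation}
A state is \emph{$G$-invariant} if $\omega_{go}\circ\alpha_o^g=\omega_o$. A representation
$(\pi,U)$ is \emph{$G$-covariant} if it carries unitaries $\Gamma^g_o:\cH_o\to\cH_{go}$ with
\begin{equation}
\label{covrep}
\Gamma^h_{go}\Gamma^g_o=\Gamma^{hg}_o\ ,\qquad
\Gamma^g_aU_{ao}=U_{ga,go}\Gamma^g_o\ ,\qquad
\ad\Gamma^g_o\circ\pi_o=\pi_{go}\circ\alpha^g_o\ .
\end{equation}
It is \emph{strongly continuous} if, whenever $g_\lambda\to e$ and $o\in\cI$, there is $a\in\cI$
containing the closure of $o$ such that $U_{a,g_\lambda o}\Gamma_o^{g_\lambda}\to U_{ao}$
strongly.\footnote{In \cite{RV} the limit is written as the identity. In our construction
$U_{ao}=1$ for the interval $a$ that we use, so both formulations are satisfied.}

We call $G$ \emph{amenable} if each continuous affine action of $G$ on a nonempty compact convex
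subset of a locally convex space has a fixed point. For locally compact groups this is the usual
notion, and in general it is implied by the existence of an invariant mean on the bounded
continuous functions.

\begin{corollary}
\label{covariant}
Let $(\cA,\jmath,\alpha)_\cI$ be a $G$-covariant net over $S^1$.
\begin{itemize}
\item[(i)] If $G$ is amenable, the net has a $G$-invariant state and a strongly continuous
$G$-covariant representation.
\item[(ii)] If $G$ is locally compact, the net has a faithful, strongly continuous $G$-covariant
representation.
\end{itemize}
\end{corollary}

A $\Diff$-covariant net is covariant under every subgroup, so (i) contains
\cite[Corollary 3.6]{RV}. Part (ii) applies to the M\"obius group, which is not amenable.

\begin{proof}
\emph{A dynamical system.} Let $\tilde G$ be the group of diffeomorphisms $\gamma$ of $\bR$ such
that $p\circ\gamma=\dot\gamma\circ p$ for some $\dot\gamma\in G$, with the smooth topology. The map
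$\gamma\mapsto\dot\gamma$ is a covering homomorphism onto $G$, whose kernel is the group $\bZ$ of
integer translations. Let $\cU$ be the universal $\rC^*$-algebra generated by morphisms
$\iota_I:\cA_I\to\cU$, $I\in\cJ$, subject to $\iota_J\circ\jmath_{JI}=\iota_I$; this is the algebra
of \cite{Fre} for the lifted net. By Proposition \ref{all} the $\iota_I$ are embeddings, and in
particular $\cU\neq0$. By universality, the formula
\[
\beta_\gamma\circ\iota_I:=\iota_{\gamma I}\circ\alpha^{\dot\gamma}_{p(I)}
\]
defines an action $\beta$ of $\tilde G$ by automorphisms of $\cU$.

Let $\gamma_\lambda\to e$ and $I\in\cJ$. Take $a$ as in (\ref{cont}) for $o=p(I)$ and
$g_\lambda=\dot\gamma_\lambda$, and let $J$ be the lift of $a$ containing $I$. Eventually
$\gamma_\lambda I$ meets $I$ and lies in some lift of $a$, hence in $J$. Therefore
\[
\beta_{\gamma_\lambda}(\iota_I(A))-\iota_I(A)
=\iota_J\big(\jmath_{a,g_\lambda o}\circ\alpha_o^{g_\lambda}(A)-\jmath_{ao}(A)\big)\to0\ .
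\]
The elements $\iota_I(A)$ generate $\cU$, so $\gamma\mapsto\beta_\gamma(X)$ is norm continuous for
every $X\in\cU$.

\emph{A covariant pair.} We next find a representation $\rho$ of $\cU$ and a strongly continuous
unitary representation $V$ of $\tilde G$, on the same nonzero Hilbert space, with
$\ad V_\gamma\circ\rho=\rho\circ\beta_\gamma$.

In case (i), the $\bZ$-invariant states of $\cU$ form a weak$^*$ compact convex set, which is
nonempty by the Markov--Kakutani theorem. The group $G=\tilde G/\bZ$ acts on it affinely, and the
action is jointly continuous by the norm continuity just proved. Let $\omega$ be a fixed point.
Then $\omega_o:=\omega\circ\iota_I$ does not depend on the lift $I$ of $o$, and defines a
$G$-invariant state of the net. Let $(\rho,\Omega)$ be the GNS representation of $\omega$ and put
$V_\gamma\rho(X)\Omega:=\rho(\beta_\gamma(X))\Omega$.

In case (ii), $\tilde G$ is locally compact. Represent $\cU$ faithfully on a Hilbert space $\cK$
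and take the regular covariant pair on $L^2(\tilde G,\cK)$, for a left Haar measure:
\[
(\rho(X)\xi)(\delta):=\beta_{\delta^{-1}}(X)\,\xi(\delta)\ ,\qquad
(V_\gamma\xi)(\delta):=\xi(\gamma^{-1}\delta)\ .
\]
Here $\rho$ is faithful, because $\delta\mapsto\beta_{\delta^{-1}}(X)$ is norm continuous.

\emph{Descent.} Let $\hat o$ be the lift of $o\in\cI$ with midpoint in $[0,1)$. If
$go\subseteq a$, then by (L) there is exactly one $\gamma\in\tilde G$ with $\dot\gamma=g$ and
$\gamma\hat o\subseteq\hat a$. Denote it by $[a,g,o]$. Uniqueness and the definition of $\beta$
give, respectively,
\begin{equation}
\label{bracket}
[b,h,a]\,[a,g,o]=[b,hg,o]\ ,\qquad
\beta_{[a,g,o]}\circ\iota_{\hat o}=\iota_{\hat a}\circ\jmath_{a,go}\circ\alpha^g_o\ .
\end{equation}
On the Hilbert space of $\rho$, define
\[
\pi_o:=\rho\circ\iota_{\hat o}\ ,\qquad U_{ao}:=V_{[a,e,o]}\ ,\qquad \Gamma^g_o:=V_{[go,g,o]}\ .
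\]
The first identity of (\ref{bracket}) gives the three product relations in (\ref{rep}) and
(\ref{covrep}). The second, taken with $g=e$ and with $a=go$, gives the two intertwining relations.
If $\rho$ is faithful, so is each $\pi_o$.

Finally, let $g_\lambda\to e$ and choose lifts $\gamma_\lambda\to e$ in $\tilde G$. Given $o$, let
$a\in\cI$ be a longer interval with the same midpoint. Then $\hat a$ contains the closure of
$\hat o$, so $U_{ao}=1$ and $\gamma_\lambda\hat o\subseteq\hat a$ eventually. From then on
$U_{a,g_\lambda o}\Gamma^{g_\lambda}_o=V_{[a,g_\lambda,o]}=V_{\gamma_\lambda}$, which tends strongly
to $1$.
\end{proof}

\section{Comments and outlook}

\noindent 1. The statement of \cite[Theorem 3.5]{RV} also records a step of its proof, concerning
auxiliary nets that we have not needed. It can be checked directly. Fix $x_1,\dots,x_N\in S^1$. For
an open arc $s$ with endpoints among the $x_i$, possibly equal, let $\widehat\cA_s$ be the
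inductive limit of the $\cA_o$ with $cl(o)\subset s$. If $cl(o)$ misses some $x_i$, let $f(o)$ be
the component of $S^1\setminus\{x_i: x_i\notin cl(o)\}$ containing $o$. Then $f$ preserves order,
and the canonical maps $\cA_o\to\widehat\cA_{f(o)}$ are isometric and commute with the inclusion
maps. This is the fibrewise faithful morphism asserted there.\smallskip

\noindent 2. Proposition \ref{all} is false with $\cI$ in place of $\cJ$, so the unitaries in
Theorem \ref{main} cannot all be taken to be the identity (compare the examples in \cite{RVL} and
the first question in \cite[\S4]{RV}). Let $\cA_o\cong\bC^2$ be the algebra of locally constant
functions on the preimage of $o$ in $\bR/2\bZ$, and let $\jmath_{ao}$ be the inverse of
restriction. For $I\in\cJ$ let $E_I\in\cA_{p(I)}$ be the indicator function of the image of $I$.
Then $\jmath_{JI}(E_I)=E_J$ and $E_I+E_{I+1}=1$. If all $U_{ao}=1$, the projection
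$P=\pi_{p(I)}(E_I)$ is independent of $I$, since the poset $\cJ$ is connected. Hence $2P=1$, which
is impossible.\smallskip

\noindent 3. The order of the line enters the proof of Theorem \ref{main} only through
(\ref{key}). Three discs in the plane can already violate this property, so the argument does not
settle injectivity over manifolds of higher dimension.

\end{document}
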